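\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ie}{\mathcal I_\e}
\newcommand{\Oc}{\Omega_\e^{\rm cell}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\GK}{\mathcal G_K}
\allowdisplaybreaks

\title{Homogenization with Shape-Evolving Microstructures:\\
Uniqueness, Large Deformations, and the Optimal Rate}
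\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusion in a medium with $\e$-periodically placed inclusions whose membranes move by surface tension and osmotic pressure.
Eden showed that, for short times and small deformations, a subsequence of solutions converges to a solution of a two-scale problem, and left its uniqueness open.
We prove uniqueness with no additional hypothesis, so that the whole family converges.
We also remove the restrictions on time and deformation, by characterizing the intervals on which the microscopic solutions stay uniformly regular.
If the cell data converge uniformly, homogenization holds up to the first singularity of the limit problem, and for nonnegative data this singularity is geometric.
For regular data in a $C^2$ domain, the $L^2$ error of the concentrations and the shapes is $O(\e)$.
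This order is exact whenever the macroscopic concentration is not constant in space.
\end{abstract}

\section{Introduction}

When the inclusions of a composite medium swell or change shape in response to a diffusing substance, the effective transport coefficients become unknowns of the problem.
Osmosis is a basic instance: a membrane that retains the solute is pushed by the concentration jump and held back by its surface tension \cite{LP}.
Eden \cite{Eden} recently homogenized a periodic array of such membranes without confining them to a finite-dimensional family of shapes.
His theorem gives convergence along a subsequence, for a short time during which every membrane is a small graph over its initial position.
In this work we remove these restrictions and determine the order of the homogenization error.

\paragraph{Microscopic model and effective equations.}
Let $Y=(0,1)^3$. After rescaling to $Y$, each inclusion is a moving set $E(t)\Subset Y$ with outer normal $n$, normal velocity $V$, and mean curvature $H$ (positive for balls). Together with its inner concentration $u^-$, it solves the driven cell problem
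\begin{equation}\tag{$P_{\rm cell}$}\label{Pc}
\begin{aligned}
\partial_tu^--d^-\Delta u^-&=F&&\text{in }E(t),\\
d^-\partial_nu^-+u^-V=0,\qquad V&=-\sigma H+\lambda(u^--g)&&\text{on }\partial E(t),\\
u^-(0)=a,\qquad E(0)&=Y^-,
\end{aligned}
\end{equation}
with cell data $\xi=(a,F)$ and exterior datum $g$. In the microscopic problem, the $k$th inclusion is $\e(k+E_{\e,k}(t))$, the outer phase $\Omega_\e(t)$ is the rest of a domain $\Omega$, and
\begin{equation}\tag{$P_\e$}\label{Pe}
\begin{gathered}
\partial_tu_\e-d^+\Delta u_\e=f_\e\ \text{ in }\Omega_\e(t),\qquad u_\e(0)=u_{\e,0},\\
d^+\partial_nu_\e+\e Vu_\e=0\ \text{ on the membranes},\qquad\partial_\nu u_\e=0\ \text{ on }\partial\Omega,\\
(E_{\e,k},u^-_{\e,k})\text{ solves \eqref{Pc} with data }\xi_{\e,k}\text{ and }g_{\e,k}(t,y)=u_\e(t,\e(k+y)).
\end{gathered}
\end{equation}
This is the model of \cite{Eden}, with the inclusions written in cell variables. Its limit is
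\begin{equation}\tag{$P_0$}\label{P0}
\begin{gathered}
\partial_t(\theta u)-\dive(D\nabla u)=\theta f\ \text{ in }\Omega,\qquad D\nabla u\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,\\
(E,u^-)(\cdot,x)\text{ solves \eqref{Pc} with data }\xi(x)\text{ and }g=u(\cdot,x).
\end{gathered}
\end{equation}
Here $\theta=1-|E(t,x)|$, and $D=D(E(t,x))$ is the symmetric matrix given by
\begin{equation}\label{eq:D}
D(E)p\cdot p=d^+\min_{\chi\text{ periodic}}\int_{Y\setminus E}|p+\nabla\chi|^2\qquad(p\in\R^3).
\end{equation}

Theorem~\ref{thm:wp} shows that \eqref{Pe} and \eqref{P0} have unique maximal solutions.
Theorem~\ref{thm:hom} gives a necessary and sufficient condition for the microscopic solutions to be uniformly regular on a given interval $[0,T]$, and proves convergence of the whole family under that condition.
Theorem~\ref{thm:rate} bounds the error from above and from below by a multiple of $\e$.

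\paragraph{Previous results and relation to the literature.}
For fixed $\e$, classical solutions of the two-phase osmosis model are studied in \cite{LP}.
Homogenization with spherical grains whose radii depend on the solution was carried out in \cite{GP,WP,GPPW}; uniqueness of the limit is listed as unresolved in \cite{GP}.
Local strong solutions of related micro-macro models are constructed in \cite{GKR}.
The closest result to ours is \cite[Theorem~2.6]{Eden}, and Remark~2.7 of that paper suggests weak--strong uniqueness under the extra hypotheses $\nabla u\in L^\infty$ and $\partial_tu\in L^2(L^3)$.

For linear problems with prescribed periodic coefficients, the rate $O(\e)$ in $L^2$ is obtained by duality \cite{Griso,Suslina,GS}; see \cite{WXZ} for nonlinear equations in fixed perforated domains.
We are not aware of an earlier error estimate for a microstructure that is itself an unknown.

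Several tools of Section~\ref{sec:analysis} come from \cite{Eden}: the view of an inclusion as a driven cell problem, the short-time barrier, the H\"older estimate in fast time, and the energy estimate for differences of mass densities. We prove them in the form needed for large deformations.

\paragraph{Analytical strategy and main contributions.}
\begin{enumerate}[label=$(\roman*)$]
\item The tensor $D$ is only measurable in $x$, so there is no useful bound on $\nabla u$. However, $D(t,x)$ depends on $u(\cdot,x)$ only through its past. We use the past values of the difference of two solutions as weights in a Caccioppoli inequality. This gives uniqueness for bounded solutions.
\item Moving reference surfaces describe large deformations by one height function on the whole time interval. We show that the outer concentration converges uniformly in space. Hence \emph{every} microscopic cell is close to a limit cell, and the microscopic solutions can be continued in steps of fixed length.
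\item Up to a remainder of size $\e$, the outer concentration solves at each time a Neumann problem whose right-hand side is bounded in $L^2$. We can therefore use the correctors of the actual inclusions without differentiating them in time. A duality argument then bounds the error linearly by the error of the shapes, and Gronwall's lemma closes the estimate.
\end{enumerate}

\paragraph{Limitations and outlook.}
We do not continue solutions through a collapse, a self-contact, or a contact with the cell boundary, and our constants may degenerate as such an event is approached.
The inner initial data must still converge strongly.
The rate needs a $C^2$ domain and data that are regular in $x$; the other results do not.

\section{Notation, model, and main results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $I^*=(0,T^*)$, and $d^\pm,\sigma,\lambda>0$.
The initial inclusion $Y^-\Subset Y$ has a $C^4$ boundary, and both $Y^-$ and $Y^+=Y\setminus\overline{Y^-}$ are connected.
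For $0<\e\le1$ put
\[
Q_k=\e(k+Y),\qquad\Ie=\{k\in\Z^3:\overline{Q_k}\subset\Omega\},\qquad\Oc=\bigcup_{k\in\Ie}Q_k,\qquad B_\e=\Omega\setminus\bigcup_{k\in\Ie}\overline{Q_k}.
\]
The cells $k\in\Ie$ carry one inclusion each. For $x\in Q_k$ we write $\xi_\e(x)=\xi_{\e,k}$, $E_\e(t,x)=E_{\e,k}(t)$, and likewise $u_\e^-$ and $g_\e$.
The symbol $\|\cdot\|_p$ is the $L^p$ norm in space at a fixed time, $\sd$ is the symmetric difference, and $z_+=\max\{z,0\}$.
The operator $P$ extends functions from $\Omega_\e(t)$ harmonically into the inclusions.

\subsection{Assumptions}

Fix $L>0$ and let $\mathbb L=L^2(Y^-)\times L^2(I^*\times Y)$. The set of cell data
\[
\mathcal D=\{(a,F):\ \|a\|_{W^{1,\infty}(Y^-)}\le L,\ \|F\|_{L^\infty(I^*;W^{1,\infty}(Y))}\le L\}
\]
is compact and metrizable in the weak topology of $\mathbb L$, which we use on $\mathcal D$.
\emph{Limit data} consist of a measurable map $\xi\colon\Omega\to\mathcal D$ and functions $u_0,f$ with $|u_0|\le L$ and $\|f\|_{L^\infty(I^*;W^{1,\infty}(\Omega))}\le L$.
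\begin{enumerate}
\item[\textbf{(A)}] We have $|u_{\e,0}|\le L$ and $\|f_\e\|_{L^\infty(I^*;W^{1,\infty}(\Omega))}\le L$. For all $k\in\Ie$, we have $\xi_{\e,k}\in\mathcal D$ and $\|u_{\e,0}(\e(k+\cdot))\|_{W^{1,\infty}(Y^+)}\le L$.
\item[\textbf{(H)}] For some limit data, $\one_{\Omega_\e(0)}u_{\e,0}\rightharpoonup|Y^+|u_0$ and $f_\e\rightharpoonup f$ weakly in $L^2$, and $\xi_\e\to\xi$ in measure on $\Omega$.
\end{enumerate}
These conditions follow from (A1)--(A3) and (H1)--(H2) of \cite{Eden}. We assume (A) throughout.

Let $\mathcal C\subset\overline\Omega\times\mathcal D$ be the set of cluster points of the pairs $(\e k,\xi_{\e,k})$, $k\in\Ie$, as $\e\to0$.
Let $\operatorname{gr}\xi$ be the essential graph of $\xi$, that is, the support of the image of Lebesgue measure under $x\mapsto(x,\xi(x))$.
In one statement we use the further condition
\begin{enumerate}
\item[\textbf{(U)}] $\mathcal C\subset\operatorname{gr}\xi$.
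\end{enumerate}
It holds if $\xi_\e-\xi\to0$ uniformly on $\Oc$ in the norm of $\mathbb L$.

\subsection{Solution concept}

For $K\ge1$, let $\GK$ consist of the nonempty open sets $E\subset Y$ such that $E$ and $Y\setminus\overline E$ are connected, $\dist(E,\partial Y)\ge1/K$, and each point of $\partial E$ is touched from both sides by balls of radius $1/K$.
The signed distance $s_E$ satisfies $|\nabla^2s_E|\le2K$ on $\{|s_E|<1/(2K)\}$, and $\GK$ is compact for the metric $\mathsf d(E,E')=\|s_E-s_{E'}\|_{L^\infty(Y)}$.

A \emph{$K$-motion} is a map $t\mapsto E(t)\in\GK$ with $E(0)=Y^-$ that is $K$-Lipschitz for $\mathsf d$.
Its velocity and curvature exist almost everywhere (see Lemma~\ref{lem:atlas}). We have $|H|\le2K$, and the Lipschitz constant of the motion is $\operatorname{ess\,sup}|V|$.

Diffusion in a moving domain $U(t)$ with impermeable boundary is understood weakly. This means that $z,\nabla z\in L^2$ and
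\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{U(t)}\bigl(-z\,\partial_t\varphi+d\,\nabla z\cdot\nabla\varphi-F\varphi\bigr)=\int_{U(0)}z_0\,\varphi(0)
\end{equation}
for all Lipschitz functions $\varphi$ with $\varphi(T)=0$.

\begin{definition}
A solution of \eqref{Pc} on $[0,T]$ is \emph{$K$-regular} if $E$ is a $K$-motion, $|u^-|,|g|\le K$, the diffusion problem holds in the sense of \eqref{eq:weak}, and the membrane law holds almost everywhere.
A solution of \eqref{Pe} is $K$-regular if all its cells are, $|u_\e|\le K$, and the outer problem holds in the sense of \eqref{eq:weak}.
A solution of \eqref{P0} is $K$-regular if almost all its cells are and $u\in L^2(0,T;H^1(\Omega))$ is a weak solution of the macroscopic equation.
\emph{Regular} means $K$-regular for some $K$.
\end{definition}

The weak solutions of \cite[Definitions~2.3 and 2.5]{Eden} are regular, since their concentrations are bounded and their heights are bounded in $C^2$ and Lipschitz in time.
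In every cell problem below, $g$ either depends only on $t$ or is a trace $g_{\e,k}$ of a $K$-regular solution of \eqref{Pe}.

We say that cell solutions $(E_n,u_n^-)$ \emph{converge} to $(E,u^-)$ if there are diffeomorphisms $X_n(t)$ of $\overline Y$ that map $E(t)$ onto $E_n(t)$ and satisfy
\[
\sup_t\Bigl(\|X_n(t)-\mathrm{Id}\|_{C^2(\overline Y)}+\|u_n^-(t)\circ X_n(t)-u^-(t)\|_{L^\infty(E(t))}\Bigr)\to0 .
\]

\subsection{Main results}

Let $T_\e$ and $T_0$ be the suprema of all $T\le T^*$ for which \eqref{Pe} and \eqref{P0}, respectively, have a regular solution on $[0,T]$.

\begin{theorem}[Well-posedness]\label{thm:wp}
Problem \eqref{Pe}, and problem \eqref{P0} for arbitrary limit data, have at most one regular solution on any interval $[0,T]$.
The life spans $T_\e$ and $T_0$ are bounded below by a positive constant independent of $\e$.
For each problem, either the solution is regular on $[0,T^*]$, or there is no $K$ for which it is $K$-regular on all intervals $[0,T]$ with $T$ below the life span.
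If initial data and sources are nonnegative, then in the second case the inclusions do not stay in any class $\GK$.
\end{theorem}

Although $D$ is only measurable, the function $u(t,\cdot)$ is continuous on $\overline\Omega$ for almost every $t$ (Lemma~\ref{lem:limreg}). Thus $u(\cdot,x)$ is defined for every $x\in\overline\Omega$.

\begin{theorem}[Homogenization]\label{thm:hom}
Assume {\rm(H)} and let $0<T\le T^*$. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item For some $K$ and all small $\e$, problem \eqref{Pe} has a $K$-regular solution on $[0,T]$.
\item For some $K$, problem \eqref{P0} has a $K$-regular solution on $[0,T]$, and so does \eqref{Pc} with data $\xi'$ and $g=u(\cdot,x)$ for every $(x,\xi')\in\mathcal C$.
\end{enumerate}
They hold for small $T$. Whenever they hold, the whole family converges: for every $q<\infty$,
\begin{equation}\label{eq:conv}
\int_0^T\|u_\e(t)-u(t)\|^q_{L^\infty(\Omega_\e(t))}\,dt\to0,\qquad Pu_\e\rightharpoonup u\ \text{ in }L^2(0,T;H^1(\Omega)),
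\end{equation}
and the cell solutions $(E_\e,u_\e^-)(\cdot,x)$ converge to $(E,u^-)(\cdot,x)$ in measure with respect to $x$.

If also {\rm(U)} holds, then {\rm(a)} holds if and only if \eqref{P0} has a regular solution on $[0,T]$. In particular, the convergence holds for every $T<T_0$, and $\liminf_{\e\to0}T_\e\ge T_0$.
\end{theorem}

Convergence in measure means here that every sequence $\e\to0$ has a subsequence along which the cell solutions converge for almost every $x$.

\begin{remark}
Condition (U) cannot be dropped from the last assertion, even under the hypotheses of \cite{Eden}.
Let $Y^-$ be a ball of radius $R$ centered in $Y$, let $u_{\e,0}$ and all sources vanish, and let $T^*>R^2/(4\sigma)$.
Take $a=2\sigma/(\lambda R)$ in every cell but one, and $a=0$ in that cell.
The limit solution is stationary, so $T_0=T^*$.
The exceptional ball shrinks by mean curvature, so $T_\e=R^2/(4\sigma)$ for all small $\e$.
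\end{remark}

For the error estimate we measure the data error by
\[
\kappa_\e=\|u_{\e,0}-u_0\|_{L^2(\Omega_\e(0))}+\|f_\e-f\|_{L^2(I^*\times\Omega)}+\|\xi_\e-\xi\|_{L^2(\Oc;\mathbb L)} .
\]

\begin{theorem}[Optimal rate]\label{thm:rate}
Suppose that $\partial\Omega$ is $C^2$, $u_0\in H^1(\Omega)$, and $\xi\colon\Omega\to\mathbb L$ is Lipschitz.
Let \eqref{Pe} and \eqref{P0} have $K$-regular solutions on $[0,T]$. Then, with $C$ independent of $\e$,
\begin{multline}\label{eq:rate}
\int_0^T\|u_\e-u\|^2_{L^2(\Omega_\e(t))}dt+\sup_{t\le T}\int_{\Oc}|E_\e\sd E|^2dx\\
+\int_0^T\!\!\int_{\Oc}\|u_\e^--u^-\|^2_{L^2(E_\e\cap E)}\,dx\,dt\le C(\e+\kappa_\e)^2 .
\end{multline}
Conversely, if the solutions are $K$-regular for all small $\e$ and $\kappa_\e\to0$, then for some $c>0$
\begin{equation}\label{eq:lower}
\liminf_{\e\to0}\ \e^{-2}\int_0^T\|u_\e-u\|^2_{L^2(\Omega_\e(t))}dt\ge c\int_0^T\|\nabla u\|_2^2\,dt .
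\end{equation}
\end{theorem}

For instance, take $u_{\e,0}=u_0\in W^{1,\infty}(\Omega)$, $f_\e=f$, and $\xi_{\e,k}=\xi(\e k)$. Then (H) and (U) hold and $\kappa_\e=O(\e)$, so the error is $O(\e)$ on $[0,T]$ for every $T<T_0$.

From now on, constants may depend on $K$, $L$, $T^*$, $\Omega$, $Y^-$, and the physical parameters. They do not depend on $\e$, $k$, or $T$ unless we say so.
The linear results (L1)--(L6) are stated in Appendix~\ref{app}.

\section{Analysis of the \texorpdfstring{$\e$}{epsilon}-problem}\label{sec:analysis}

\subsection{Moving reference configurations}

A \emph{chart} consists of the following objects:
\begin{itemize}
\item smooth domains $S(t)\Subset Y$ that depend smoothly on $t\in[0,T^*]$; we put $S=S(0)$ and $\Sigma=\partial S$;
\item a number $r_0>0$ such that the closed $r_0$-neighborhood of $\partial S(t)$ lies in $Y$ and is tubular, with projection $\pi_t$ and normal $n_t$;
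\item a smooth family of diffeomorphisms $\Phi_t$ of $\overline Y$, equal to the identity near $\partial Y$, with $\Phi_t(S)=S(t)$.
\end{itemize}
A \emph{height} is a function $h$ on $[0,T]\times\Sigma$ such that $|h|\le r_0/4$ and
\[
\|h\|_*=\|h\|_{L^\infty(0,T;W^{2,\infty}(\Sigma))}+\|\partial_th\|_{L^\infty}<\infty .
\]
Fix $\zeta_0\in C_c^\infty(-r_0,r_0)$ with $\zeta_0(0)=1$ and $|\zeta_0'|\le2/r_0$, and define the Hanzawa map
\[
\Theta_h(t,y)=z+\zeta_0(s_{S(t)}(z))\,h(t,\Phi_t^{-1}\pi_tz)\,n_t(\pi_tz),\qquad z=\Phi_t(y).
\]
The point $z$ is moved monotonically along its normal segment, because $1+\zeta_0'h\ge1/2$.
So $\Theta_h(t)$ is a $C^{1,1}$ diffeomorphism, and $E(t)=\Theta_h(t,S)$ is bounded by a normal graph over $\partial S(t)$.
If $E(0)=Y^-$, then $E$ is a $K'$-motion, with $K'$ depending only on the chart and on $\|h\|_*$.

\begin{lemma}\label{lem:atlas}
For each $K$ there are finitely many charts and a number $\delta_0>0$ with the following property.
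To every $K$-motion $E$ we can assign one of the charts so that each $K$-motion $E'$ on $[0,T]$ with $\sup_{t\le T}\mathsf d(E(t),E'(t))\le\delta_0$ has a height in this chart, with $|h|\le r_0/8$ and $\|h\|_*\le C$.
Here $E$ is extended constantly beyond its interval of definition.
\end{lemma}

\begin{proof}
Mollify $s_{E(t)}(y)$ in $(t,y)$ at a small scale $\eta$, and call the result $s^\eta$.
On $\{|s_{E(t)}|<1/(4K)\}$ we have $|\nabla^2s^\eta|\le2K$ and $|s^\eta-s_{E(t)}|\le C\eta$. Interpolation gives $|\nabla s^\eta-\nabla s_{E(t)}|\le C\eta^{1/2}$ on a slightly smaller neighborhood.
Hence the sets $S(t)=\{s^\eta(t)<0\}$ form a smooth family with a tubular radius $r_0$ that depends only on $K$.
Let $\Phi_t$ be the flow of a smooth, compactly supported extension of their normal velocity field.

If $\mathsf d(E(t),E'(t))\le\eta$, the same interpolation shows that $\nabla s_{E'(t)}$ is $C\eta^{1/2}$-close to $\nabla s^\eta$.
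The implicit function theorem, applied to $s_{E'(t)}(\gamma+hn_t(\gamma))=0$, then gives a height with $|h|\le C\eta$ and bounded $\|h\|_*$.
Fix $\eta$ so that $C\eta\le r_0/8$.
The $K$-motions on $[0,T^*]$ form a compact set by the Arzel\`a--Ascoli theorem. Take the charts of a finite $\eta/2$-net and $\delta_0=\eta/2$.
\end{proof}

A hat denotes composition with $\Theta=\Theta_h$. Put
\[
J=\det D\Theta,\qquad A=JD\Theta^{-1}D\Theta^{-T},\qquad b=D\Theta^{-1}\partial_t\Theta,\qquad\mathsf K=dA/J,\qquad\mathsf c=b-\mathsf K\nabla\log J .
\]
In terms of $\hat z$, or of the density $q=J\hat z$, problem \eqref{eq:weak} reads
\begin{equation}\label{eq:fixed}
\partial_t(J\hat z)-\dive(dA\nabla\hat z+Jb\hat z)=J\hat F,\qquad\text{or}\qquad\partial_tq-\dive(\mathsf K\nabla q+\mathsf cq)=J\hat F,
\end{equation}
with zero total flux on the boundary.
For the outer phase we use a chart in each cell and the identity on $B_\e$. This gives \eqref{eq:fixed} on a fixed perforated domain, with $b$ replaced by $\e b$.

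In normal coordinates, the differential of the map $z\mapsto\Theta$ is block triangular. Therefore $J$ is a smooth function of $(t,y,h)$ alone, and it is Lipschitz in $(t,y)$.
The matrices $A$ and $\mathsf K$ are smooth functions of $(t,y,h,\nabla h)$. The fields $b$, $\mathsf c$, and $\partial_tJ$ are affine in $\partial_th$, with coefficients of this kind.
For two heights with bounded norms $\|h_j\|_*$ and $\rho=h_1-h_2$, it follows that
\begin{equation}\label{eq:coeff}
\begin{gathered}
\|\Theta_1-\Theta_2\|_3+\|J_1-J_2\|_3\le C\|\rho\|_3,\qquad\|\mathsf K_1-\mathsf K_2\|_3\le C\|\rho\|_{W^{1,3}},\\
\|\mathsf c_1-\mathsf c_2\|_2+\|\partial_t(J_1-J_2)\|_2\le C(\|\rho\|_{H^1}+\|\partial_t\rho\|_2).
\end{gathered}
\end{equation}
The membrane law takes the form
\begin{equation}\label{eq:height}
\partial_th-\mathcal A[h]:\nabla^2h=\mathcal F[h]+\mathcal B[h](\hat u^--\hat g)\quad\text{on }\Sigma .
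\end{equation}
Here $\mathcal A,\mathcal F,\mathcal B$ are smooth functions of $(t,\gamma,h,\nabla h)$, and $\mathcal A$ is symmetric and positive definite; see \cite[Chapter~2]{PS}.

\subsection{Bulk diffusion with prescribed interface motion}

For prescribed motions, the second equation in \eqref{eq:fixed} has bounded coefficients. It therefore has a unique energy solution, and testing with negative parts gives the comparison principle.
The next two lemmas adapt \cite[Lemma~3.3 and Proposition~3.5]{Eden}.

\begin{lemma}\label{lem:sup}
Let the inclusions perform $K$-motions, and let $z$ be the inner or the outer concentration. For $0\le t-t_0\le\tau\le1/C$,
\[
\|z(t)\|_\infty\le(\|z(t_0)\|_\infty+\tau L)\,e^{C\sqrt\tau}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\sqrt\tau$ and $\psi=(\ell-|s_{E(t)}|)_+^2/(2\ell)$.
In either phase $|\partial_t\psi|+|\Delta\psi|\le C/\ell$. On the membrane, $\psi=\ell/2$ and the outward normal derivative of $\psi$ equals $1$.
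Put $\omega=2K/\min\{d^+,d^-\}$ and assume $\omega\ell\le2$. Define
\[
Z=m(t)(1+\omega\psi)\ \text{ inside},\qquad Z=m(t)\bigl(1+\e^2\omega\psi(t,x/\e-k)\bigr)\ \text{ outside},
\]
with $Z=m(t)$ on $B_\e$, where $m(t)=(\|z(t_0)\|_\infty+(t-t_0)L)e^{C(t-t_0)/\ell}$.
Since $d^\pm\omega\ge K(1+\omega\ell/2)$, the function $Z$ satisfies the flux inequality of a supersolution.
Moreover, $\partial_tZ-d^\pm\Delta Z\ge m'-Cm/\ell\ge L$. Comparison gives $|z|\le Z$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let the motions be given by heights with $\|h\|_*\le B$ in charts from a fixed finite family, and let the concentrations be bounded by $B$. There are $\alpha\in(0,1)$ and $C$, depending also on $B$ and the charts, such that
\[
\|\hat u^-\|_{C^\alpha([0,T]\times\overline S)}+\|\nabla(J\hat u^-)\|_{L^6((0,T)\times S)}+\sup_t\|\hat g_{\e,k}(t)\|_{C^\alpha(\Sigma)}\le C .
\]
With bounds that depend on $\e$, the traces $\hat g_{\e,k}$ are also H\"older continuous in time, and the gradient of the outer density is in $L^6$ on the set where the Hanzawa maps differ from the identity.
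\end{lemma}

\begin{proof}
For the inner phase apply (L1) and (L2) to \eqref{eq:fixed}, with $\Xi=\mathsf cq$.
In the cell variable $y$ and the time $s=t/\e^2$, the outer density satisfies
\[
\partial_sq-\dive_y\bigl(\mathsf K\nabla_yq+(\e^2b-\mathsf K\nabla_y\log J)q\bigr)=\e^2J\hat f_\e\quad\text{in }Y\setminus\overline S,
\]
with zero total flux on $\Sigma$. The bounds in (L1) do not depend on the length of the time interval, which gives the H\"older estimates.

Finally, let $\zeta\in C_c^\infty(Y)$ equal $1$ near $\overline S$ and near the set where $\Theta\ne\mathrm{Id}$.
The equation for $\zeta q$ contains the additional terms $d^+q\Delta\zeta-2d^+\dive(q\nabla\zeta)$. Since $q$ is bounded, (L2) applies.
\end{proof}

Now consider a $K$-regular cell solution in a chart from Lemma~\ref{lem:atlas}. By Lemma~\ref{lem:holder}, the coefficients and the right-hand side of \eqref{eq:height} are bounded in $L^\infty(0,T;C^\alpha(\Sigma))$. Also $h(0)\in C^3$. So (L3) gives
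\begin{equation}\label{eq:schauder}
\sup_t\|h(t)\|_{C^{2+\alpha}(\Sigma)}\le B_0=B_0(K).
\end{equation}

\subsection{Continuation}

Fix $K_0\ge L$ with $Y^-\in\mathcal G_{K_0}$. We regard the initial data as a $K_0$-regular solution on $[0,0]$.

\begin{proposition}\label{pro:cont}
For every $K\ge K_0$ there are $\tau(K)>0$ and $K'$, independent of $\e$ and $t_0$, such that every $K$-regular solution of \eqref{Pe} on $[0,t_0]$ extends to a $K'$-regular solution on $[0,\min\{t_0+\tau(K),T^*\}]$.
\end{proposition}

\begin{proof}
Assign a chart to each cell. Choose $M$ so that
\[
|\mathcal A[h]:\nabla^2\tilde h+\mathcal F[h]|+2(K+1)|\mathcal B[h]|\le M
\]
whenever $|h|\le r_0/4$ and the $W^{2,\infty}$ norms of $h$ and $\tilde h$ are at most $B_0+1$.
Let $\tau M\le r_0/8$. Let $\mathcal H$ be the set of continuations $(h_k)_k$ of the given heights to $[t_0,t_0+\tau]$ with $\|h_k(t)\|_{W^{2,\infty}}\le B_0+1$ and $|\partial_th_k|\le M$.
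This set is nonempty, convex, and compact in the topology of $C([t_0,t_0+\tau];C^1)$. Its elements describe $K'$-motions, with $K'\ge K+1$ depending only on $K$.

Given $(h_k)\in\mathcal H$, solve the diffusion problems on $[0,t_0+\tau]$.
By Lemma~\ref{lem:sup}, the concentrations are bounded by $K+1$ if $\tau$ is small.
By Lemma~\ref{lem:holder}, their traces are bounded in $L^\infty(C^{\alpha'})$ for some $\alpha'\le\alpha$.
Let $\tilde h_k$ solve the linear problem
\[
\partial_t\tilde h_k-\mathcal A[h_k]:\nabla^2\tilde h_k=\mathcal F[h_k]+\mathcal B[h_k](\hat u^-_{\e,k}-\hat g_{\e,k}),\qquad\tilde h_k(t_0)=h_k(t_0).
\]
By \eqref{eq:schauder} and (L3), $\|\tilde h_k(t)\|_{C^{2+\alpha'}}+\|\partial_t\tilde h_k\|_\infty\le C$. Interpolation gives
\[
\|\tilde h_k(t)-h_k(t_0)\|_{C^2}\le C\tau^{\alpha'/(2+\alpha')}\le1
\]
for small $\tau$. The equation then gives $|\partial_t\tilde h_k|\le M$, so $(\tilde h_k)\in\mathcal H$. All conditions on $\tau$ depend only on $K$.

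This self-map is continuous for fixed $\e$. Indeed, along a convergent sequence in $\mathcal H$, the coefficients $J$ and $\mathsf K$ converge uniformly and $\mathsf c$ converges weakly-$*$.
The densities are compact in $L^2$ by the Aubin--Lions lemma, and their traces are equicontinuous.
Uniqueness for the linear problems identifies all cluster points, first of the densities and then of the $\tilde h_k$.
Schauder's fixed point theorem gives the extension.
\end{proof}

\begin{proposition}\label{pro:pos}
Let initial data and sources be nonnegative. A regular solution of \eqref{Pe} whose inclusions stay in $\GK$ is $K'$-regular, with $K'$ depending on $K$ but not on $\e$ or $T$.
\end{proposition}

\begin{proof}
The concentrations are nonnegative by comparison, and by the membrane law it suffices to bound them.
Write $u^+=u_\e$, let $u^-$ be the inner concentration in the variable $x$, and let $\Gamma_\e(t)$ be the union of the membranes. Let $d_\e^+=d^+$ and $d_\e^-=\e^2d^-$, and denote the sources by $f^\pm$.
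For convex $\Psi\in C^{1,1}_{\rm loc}$, test \eqref{eq:fixed} with $\Psi'(\hat u^\pm)$ and use $\partial_tJ=\dive(Jb)$. With bulk integrals over the respective phase,
\begin{equation}\label{eq:chain}
\frac d{dt}\int\Psi(u^\pm)+d^\pm_\e\int\Psi''(u^\pm)|\nabla u^\pm|^2=\int f^\pm\Psi'(u^\pm)\pm\e\int_{\Gamma_\e(t)}V\bigl(u^\pm\Psi'(u^\pm)-\Psi(u^\pm)\bigr).
\end{equation}

Take $\Psi(s)=s^{16}$ and add the two identities. The osmotic part of $V$ contributes a multiple of $-(u^+-u^-)((u^+)^{16}-(u^-)^{16})\le0$. The curvature part is absorbed by the trace inequality $\e\|z\|^2_{L^2(\Gamma_\e)}\le\eta\e^2\|\nabla z\|_2^2+C_\eta\|z\|_2^2$ with $z=(u^\pm)^8$. Gronwall's lemma gives
\[
\e\int_0^T\!\!\int_{\Gamma_\e(t)}\bigl((u^+)^{16}+(u^-)^{16}\bigr)\le C .
\]

Let $\mu$ be the sum of $dx\,dt$ on the outer phase and $\e\,dS\,dt$ on the membranes, and put $\|z\|_{\mathcal V}^2=\sup_t\|z\|_2^2+\int_0^T\|\nabla z\|_2^2$.
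The Sobolev inequality gives $\|z\|_{L^{10/3}}\le C\|z\|_{\mathcal V}$ in space-time. The $W^{1,1}$ trace inequality in each cell, applied to $|z|^{8/3}$, then gives $\|z\|_{L^{8/3}(\mu)}\le C\|z\|_{\mathcal V}$.

For $l\ge L$, take $\Psi(s)=(s-l)_+^2$ and $z=(u^+-l)_+$ in the outer identity.
Since $V\le C(1+u^-)$, we get $\|z\|^2_{\mathcal V}\le C\int\varpi z\,d\mu$, where $\varpi=1$ in the bulk and $\varpi=(1+u^-)u^+$ on the membranes. This weight is bounded in $L^8(\mu)$. By H\"older's inequality,
\[
(l'-l)\,\mu(\{u^+>l'\})^{3/8}\le C\mu(\{u^+>l\})^{1/2}\qquad(l'>l),
\]
and (L6) gives $u^+\le C$.

It follows that $-V\le C$. We now repeat both steps in one inclusion, in cell variables. The choice $\Psi(s)=s^8$ bounds $u^-$ in $L^8$ on its membrane, and the truncation argument with $\varpi=u^-$ there gives $u^-\le C$.
\end{proof}

\subsection{Stability of the driven cell problem}

Step~1 below follows \cite[Theorem~4.4]{Eden}. Step~2 removes the assumption that the two membranes are close.

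\begin{proposition}\label{pro:stab}
Let $(E_j,u_j^-)$, $j=1,2$, be $K$-regular cell solutions with inputs $(\xi_j,g_j)$, where $g_2$ depends only on $t$. Put $\theta_j=1-|E_j|$ and
\[
\Lambda(t)^2=\|\xi_1-\xi_2\|_{\mathbb L}^2+\int_0^t\|g_1-g_2\|^2_{L^2(\partial E_1(s))}\,ds .
\]
Then
\begin{equation}\label{eq:stab}
\frac{|E_1(t)\sd E_2(t)|^2}{t}+\int_0^t\Bigl(|\partial_t\theta_1-\partial_t\theta_2|^2+\|u_1^--u_2^-\|^2_{L^2(E_1\cap E_2)}\Bigr)ds\le C\Lambda(t)^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Estimate in one chart.}
Suppose that $\mathsf d(E_1,E_2)\le\delta_0$ on $[0,t]$, and use the chart of $E_2$. Put $\rho=h_1-h_2$ and $\tilde q=q_1-q_2$. By \eqref{eq:height},
\[
|\partial_t\rho-\mathcal A[h_1]:\nabla^2\rho|\le C\bigl(|\rho|+|\nabla\rho|+|\tilde q|+|\hat g_1-\hat g_2|\bigr),\qquad\rho(0)=0 .
\]
Since $\mathcal A[h_1]$ is Lipschitz on $\Sigma$, integration by parts gives $\int_\Sigma(\mathcal A[h_1]:\nabla^2\rho)\Delta\rho\ge c\|\rho\|_{H^2}^2-C\|\rho\|_{H^1}^2$.
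Test with $\rho-\Delta\rho$, and bound $\partial_t\rho$ from the equation:
\begin{equation}\label{eq:S}
\|\rho(t)\|_{H^1}^2+\int_0^t\bigl(\|\rho\|_{H^2}^2+\|\partial_t\rho\|_2^2\bigr)\le C\int_0^t\bigl(\|\rho\|_{H^1}^2+\|\tilde q\|^2_{L^2(\Sigma)}+\|\hat g_1-\hat g_2\|_{L^2(\Sigma)}^2\bigr).
\end{equation}
The difference of the densities satisfies
\[
\partial_t\tilde q-\dive\bigl(\mathsf K_1\nabla\tilde q+\mathsf c_1\tilde q+(\mathsf K_1-\mathsf K_2)\nabla q_2+(\mathsf c_1-\mathsf c_2)q_2\bigr)=J_1\hat F_1-J_2\hat F_2 .
\]
By \eqref{eq:coeff} and the Gagliardo--Nirenberg inequality on $\Sigma$,
\[
\|(\mathsf K_1-\mathsf K_2)\nabla q_2\|_2^2\le C\|\nabla q_2\|_6^2\|\rho\|_{H^1}^{4/3}\|\rho\|_{H^2}^{2/3}\le C\|\rho\|_{H^2}^2+C\|\nabla q_2\|_6^3\|\rho\|^2_{H^1}.
\]
Testing with $\tilde q$, and using \eqref{eq:coeff} and the Lipschitz bound on $F_2$, we find
\begin{equation}\label{eq:B}
\|\tilde q(t)\|_2^2+\int_0^t\|\nabla\tilde q\|_2^2\le C\|\xi_1-\xi_2\|^2_{\mathbb L}+C\int_0^t\bigl(\|\tilde q\|_2^2+\|\rho\|_{H^2}^2+\|\partial_t\rho\|_2^2+\|\nabla q_2\|_6^3\|\rho\|_{H^1}^2\bigr).
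\end{equation}
Add a large multiple of \eqref{eq:S} to \eqref{eq:B}, and absorb the trace of $\tilde q$ by $\|\tilde q\|^2_{L^2(\Sigma)}\le\eta\|\nabla\tilde q\|_2^2+C_\eta\|\tilde q\|_2^2$.
By Lemma~\ref{lem:holder}, $\|\nabla q_2\|_6^3$ is integrable in time. So Gronwall's lemma bounds the left-hand sides of \eqref{eq:S} and \eqref{eq:B} by $C\Lambda(t)^2$.

Now $|E_1(t)\sd E_2(t)|\le C\|\rho(t)\|_1\le C\int_0^t\|\partial_t\rho\|_2\le C\sqrt t\,\Lambda(t)$.
The bound for the volumes follows from $\theta_j=1-\int_SJ_j$ and \eqref{eq:coeff}.
For the last term, extend $u_2^-$ to a function in $W^{1,6}(Y)$. Convex combinations of $\Theta_1$ and $\Theta_2$ are again Hanzawa maps, so
\[
\|u_2^-\circ\Theta_1-u_2^-\circ\Theta_2\|_{L^2(S)}\le C\|u_2^-\|_{W^{1,6}}\|\rho\|_3 .
\]
Together with $\|\hat u_1^--\hat u_2^-\|_2\le C(\|\tilde q\|_2+\|\rho\|_3)$, this proves \eqref{eq:stab}.

\emph{Step 2: The general case.}
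Suppose that $\mathsf d(E_1,E_2)$ reaches $\delta_0$ for the first time at $t_1<t$.
Since $\rho(t_1)$ is a Lipschitz function on a surface, Step~1 gives
\[
\delta_0\le C\|\rho(t_1)\|_\infty\le C\|\rho(t_1)\|_2^{1/2}\le C\Lambda(t)^{1/2}.
\]
So $\Lambda(t)\ge c$, while the left-hand side of \eqref{eq:stab} is bounded for any two $K$-regular solutions.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $(E_n,u_n^-)$ be $K$-regular cell solutions on $[0,T]$ with inputs $(\xi_n,g_n)$. Suppose that $\xi_n\to\xi'$ in $\mathcal D$ and $\int_0^T\|g_n-g\|^2_{L^2(\partial E_n)}dt\to0$, where $g=g(t)$.
Then \eqref{Pc} with inputs $(\xi',g)$ has a unique regular solution on $[0,T]$. It is $K$-regular, and $(E_n,u_n^-)$ converges to it.
\end{lemma}

\begin{proof}
Along a subsequence, $E_n$ converges uniformly to a $K$-motion $E$, and we use the chart of $E$.
By \eqref{eq:schauder}, the velocity bound, and Lemma~\ref{lem:holder}, a further subsequence satisfies $h_n\to h$ in $C([0,T];C^2)$ and $\hat u_n^-\to\hat u^-$ uniformly, and the gradients converge weakly.
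This allows us to pass to the limit in \eqref{eq:weak} and \eqref{eq:height}. Weak convergence of $F_n$ suffices in \eqref{eq:weak}, because $\one_{E_n}$ converges strongly.
The limit is unique by Proposition~\ref{pro:stab}, so the whole sequence converges, with $X_n=\Theta_{h_n}\circ\Theta_h^{-1}$.
\end{proof}

In particular, the cells of a regular solution of \eqref{P0} depend measurably on $x$.

\subsection{Proof of Theorem~\ref{thm:wp} for the microscopic problem}

Fix $\e$, and let two regular solutions agree on $[0,t_0]$, where $t_0\ge0$. On a slightly longer interval, corresponding cells lie in common charts.
Estimates \eqref{eq:S} and \eqref{eq:B} hold in each cell, and $|\hat g_1-\hat g_2|\le C(|\tilde q^+|+|\rho|)$, where $\tilde q^+$ is the difference of the outer densities.
By the last assertion of Lemma~\ref{lem:holder}, the proof of \eqref{eq:B} applies to $\tilde q^+$ as well, with a sum over the cells on the right and constants depending on $\e$.
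Adding these estimates as in Step~1 above shows that the solutions agree beyond $t_0$. This proves uniqueness.

Proposition~\ref{pro:cont} gives $T_\e\ge\min\{\tau(K_0),T^*\}$ and the stated alternative. Proposition~\ref{pro:pos} gives its geometric form.\qed

\section{Homogenization}

\subsection{Uniqueness of the limit problem}

\begin{lemma}\label{lem:limreg}
Let $u$ belong to a regular solution of \eqref{P0} on $[0,T]$. Then $u\in C([0,T];L^2(\Omega))$ and $\sqrt t\,\partial_tu\in L^2((0,T)\times\Omega)$, and the weight can be omitted if $u_0\in H^1(\Omega)$.
For some $\gamma>0$ and almost every $t$,
\begin{equation}\label{eq:uholder}
\|u(t)\|_{C^\gamma(\overline\Omega)}\le C(1+\|\partial_tu(t)\|_2).
\end{equation}
The map $x\mapsto u(\cdot,x)\in L^2(0,T)$ is continuous on $\overline\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corr}, $\theta$ and $D$ are uniformly positive and are Lipschitz in $t$, uniformly in $x$. So (L4) applies.
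For almost every $t$, the function $u(t)$ solves a conormal problem with right-hand side $\theta f-u\partial_t\theta-\theta\partial_tu\in L^2(\Omega)$, and (L5) gives \eqref{eq:uholder}.
The last assertion follows by dominated convergence.
\end{proof}

\begin{proposition}\label{pro:unique}
Problem \eqref{P0} has at most one regular solution on $[0,T]$.
\end{proposition}

\begin{proof}
Let $w=u_1-u_2$, $\tilde\theta=\theta_1-\theta_2$, $\tilde D=D_1-D_2$, and
\[
W(t,x)^2=\int_0^tw(s,x)^2ds,\qquad N(t)=\int_0^t\|w(s)\|_{H^1}^2ds,\qquad m(t)=1+\sqrt t\,\|\partial_tu_2(t)\|_2 .
\]
Then $m\in L^2(0,T)$, and $\|W(t)\|_4^2\le CN(t)$ by the Minkowski and Sobolev inequalities.
Proposition~\ref{pro:stab} and Lemma~\ref{lem:corr} give, for almost every $x$,
\begin{equation}\label{eq:memory}
|\tilde\theta|+|\tilde D|\le C\sqrt t\,W,\qquad\int_0^t|\partial_t\tilde\theta|^2ds\le CW^2 .
\end{equation}
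Subtract the two equations and test with $w(t)$:
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\int\theta_1w^2+\int D_1\nabla w\cdot\nabla w=-\int\tilde D\nabla u_2\cdot\nabla w+\int\Bigl(\tilde\theta(f-\partial_tu_2)-u_2\partial_t\tilde\theta-\frac w2\partial_t\theta_1\Bigr)w .
\end{equation}

To control the first term on the right, test the equation for $u_2$ at time $t$ with $u_2\phi^2$, where $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$. Since $u_2$ is bounded,
\[
\int|\nabla u_2(t)|^2\phi^2\le C\|\nabla\phi\|_2^2+C(1+\|\partial_tu_2(t)\|_2)\|\phi\|_4^2\le C(1+\|\partial_tu_2(t)\|_2)\|\phi\|_{H^1}^2 .
\]
Choose $\phi=w(s)$ and integrate over $s\in(0,t)$. With \eqref{eq:memory},
\[
\int|\tilde D|^2|\nabla u_2|^2\le Ct\int|\nabla u_2|^2W^2\le Ct(1+\|\partial_tu_2(t)\|_2)N(t)\le Cm(t)^2N(t).
\]
Next,
\[
\int|\tilde\theta|\,|f-\partial_tu_2|\,|w|\le Cm(t)\|W\|_4\|w\|_4\le\eta\|w\|^2_{H^1}+C_\eta m(t)^2N(t).
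\]
By \eqref{eq:memory}, the time integral of the last two terms of \eqref{eq:energy} is at most $C\int_0^t\|w\|_2^2$.
Since $w(0)=0$, we obtain for small $\eta$
\[
\|w(t)\|_2^2+N(t)\le C\int_0^tm(s)^2\bigl(\|w(s)\|_2^2+N(s)\bigr)ds .
\]
Gronwall's lemma gives $w=0$, and the cells then agree by Proposition~\ref{pro:stab}.
\end{proof}

\subsection{Splitting of the outer concentration}

Let $\Pi$ replace a function by its average on each $Q_k$, $k\in\Ie$, and leave it unchanged on $B_\e$.
Write $\one_\e=\one_{\Omega_\e(t)}$ and $\theta_\e=\Pi\one_\e$. For $K$-motions we have $\theta_\e\ge c$ and $|\partial_t\theta_\e|\le C$.

\begin{lemma}\label{lem:split}
Let \eqref{Pe} have a $K$-regular solution on $[0,T]$, and let $|v_0|\le L$. Then $u_\e=v_\e+r_\e$ with $v_\e(0)=v_0$, and there is a function $G_\e$, vanishing on the inclusions, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
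\item $\int_0^T\|r_\e\|_{H^1}^2\le C(\e^2+\|u_{\e,0}-v_0\|_2^2)$. If $v_0=u_{\e,0}$, then $|r_\e|\le C\e$.
\item For almost every $t$,
\begin{equation}\label{eq:ell}
d^+\int_{\Omega_\e(t)}\nabla v_\e\cdot\nabla\psi=\int_{\Omega_\e(t)}G_\e\psi\qquad(\psi\in H^1(\Omega_\e(t))).
\end{equation}
Moreover, $\bar v_\e=\theta_\e^{-1}\Pi(\one_\e v_\e)$ satisfies
\begin{equation}\label{eq:mass}
\Pi G_\e=\Pi(\one_\e f_\e)-\partial_t(\theta_\e\bar v_\e),\qquad\|\bar v_\e-Pv_\e\|_2\le C\e\|\nabla v_\e\|_2 .
\end{equation}
\item $\int_0^T(\|v_\e\|_{H^1}^2+t\|G_\e\|_2^2)\le C$. If $v_0\in H^1$, then $\int_0^T\|G_\e\|_2^2\le C(1+\|\nabla v_0\|_2^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the fixed perforated domain, define $\hat v$ and $\hat r=\hat u_\e-\hat v$ by
\begin{equation}\label{eq:vr}
\partial_t(J\hat v)-\dive(d^+A\nabla\hat v)=J\hat f_\e,\qquad\partial_t(J\hat r)-\dive(d^+A\nabla\hat r+\e Jb\hat u_\e)=0,
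\end{equation}
with zero total flux and $v_\e(0)=v_0$.
Since $\partial_tJ$ and $Jb\hat u_\e$ are bounded, the energy estimate gives the $H^1$ bounds in (i) and (iii).

If $\hat r(0)=0$, let $z=\pm e^{-\mu t}\hat r$ with $\mu J\ge2|\partial_tJ|$, and test with $(z-l)_+$ for $l\ge0$. With the norm $\|\cdot\|_{\mathcal V}$ of Proposition~\ref{pro:pos} and space-time measures,
\[
(l'-l)\,|\{z>l'\}|^{3/10}\le C\|(z-l)_+\|_{\mathcal V}\le C\e\,|\{z>l\}|^{1/2}\qquad(l'>l).
\]
By (L6), $z\le C\e$. This proves (i).

To estimate $\partial_t\hat v$, we first mollify the heights in time and keep the right-hand side $J\hat f_\e$ fixed. This preserves the bounds on $\|h_k\|_*$ and makes $A$ Lipschitz in $t$. By (L4),
\begin{equation}\label{eq:lions}
\int J|\partial_t\hat v|^2+\frac{d^+}2\frac d{dt}\int A\nabla\hat v\cdot\nabla\hat v=\frac{d^+}2\int\partial_tA\,\nabla\hat v\cdot\nabla\hat v+\int(J\hat f_\e-\hat v\,\partial_tJ)\,\partial_t\hat v .
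\end{equation}
In cell variables, $\partial_tA$ is linear in $\nabla\partial_t\Theta$, with coefficients that are bounded in $W^{1,\infty}$. The field $\partial_t\Theta$ is bounded and supported in a fixed smooth set $Y'\Subset Y$ containing $\overline S$.
Integrate by parts to remove the derivative from $\partial_t\Theta$, and use the multiplicative trace inequality for the boundary term. For $z=\hat v(\e(k+\cdot))$ we get
\[
\Bigl|\int_{Y\setminus S}\partial_tA\,\nabla z\cdot\nabla z\Bigr|\le C\|\nabla z\|_2\|\nabla z\|_{H^1(Y'\setminus\overline S)}\le C\|\nabla z\|_2\bigl(\|\nabla z\|_2+\|\dive(A\nabla z)\|_2\bigr).
\]
The second step is the local $H^2$ estimate for the conormal problem with Lipschitz coefficients.
After rescaling and summing over the cells, the first term on the right of \eqref{eq:lions} is at most
\[
C\|\nabla\hat v\|_2^2+C\e\|\nabla\hat v\|_2\bigl(\|\partial_t\hat v\|_2+\|\hat v\|_2+1\bigr).
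\]
We absorb $\partial_t\hat v$ and integrate \eqref{eq:lions}, with or without the weight $t$. This gives $\int_0^Tt\|\partial_t\hat v\|_2^2\le C$ and $\int_0^T\|\partial_t\hat v\|_2^2\le C(1+\|\nabla v_0\|_2^2)$.
The constants do not depend on the mollification. The bounds pass to the limit because the coefficients converge uniformly and the linear problem has a unique solution.

Define $G_\e$ by $J\hat G_\e=J\hat f_\e-\partial_t(J\hat v)$. Then (iii) holds, and \eqref{eq:ell} is the first equation of \eqref{eq:vr} in physical coordinates.
The Hanzawa maps preserve the cells, which gives the identity in \eqref{eq:mass}. The inequality in \eqref{eq:mass} is Poincar\'e's inequality in each cell.
\end{proof}

\subsection{Effective flux}

Fix a time, inclusions $E_k\in\GK$, and a matrix field $\mathsf D$ on $\Omega$ with $|\mathsf D|\le d^+$.
Let $Q_k^*$ be the cube formed by $Q_k$ and its $26$ neighbors $Q_{k'}$. Call $k$ \emph{interior} if all these cells have indices in $\Ie$, and in that case put
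\[
\delta_k=\sum_{k'}|E_k\sd E_{k'}|+\|\mathsf D-D(E_k)\|_{L^\infty(Q_k)} .
\]
Put $\delta_k=1$ for the other cells that meet $\Omega$. Functions in $H^2(\Omega)$ are extended to $\R^3$ by a fixed bounded operator. Set
\[
\eta_\e=\e+\Bigl(\sum_{k\text{ interior}}\e^3\delta_k^2\Bigr)^{1/2},\qquad\beta_k(\varphi)=\e\|\nabla^2\varphi\|_{L^2(Q_k^*)}+\delta_k\|\nabla\varphi\|_{L^2(Q_k^*)} .
\]
We have
\[
\sum_k\delta_k\|\nabla\varphi\|^2_{L^2(Q_k^*)}\le C\eta_\e\|\varphi\|_{H^2}^2 .
\]
Indeed, for interior cells this follows from the Cauchy--Schwarz inequality and $H^1\subset L^4$. The other cubes lie within distance $C\e$ of $\partial\Omega$, and $\|\nabla\varphi\|^2_{L^2}\le C\e\|\varphi\|^2_{H^2}$ on that strip. Since $\delta_k\le C$, it follows that
\begin{equation}\label{eq:beta}
\sum_k\beta_k(\varphi)^2\le C\eta_\e\|\varphi\|_{H^2}^2,\qquad\sum_k\beta_k(\varphi)\|\nabla\psi\|_{L^2(Q_k^*)}\le C\eta_\e\|\varphi\|_{H^2}\|\psi\|_{H^2}.
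\end{equation}

\begin{lemma}\label{lem:flux}
There is a linear map $\mathcal X\colon H^2(\Omega)\to H^1(\Omega_\e)$ with
\begin{equation}\label{eq:X}
\|\mathcal X\varphi\|_{L^2(Q_k\cap\Omega_\e)}+\e\|\nabla\mathcal X\varphi\|_{L^2(Q_k\cap\Omega_\e)}\le C\e\|\nabla\varphi\|_{L^2(Q_k^*)}
\end{equation}
such that, for all $w\in H^1(\Omega_\e)$,
\begin{equation}\label{eq:flux}
\Bigl|d^+\int_{\Omega_\e}\nabla(\varphi+\mathcal X\varphi)\cdot\nabla w-\int_\Omega\mathsf D\nabla\varphi\cdot\nabla Pw\Bigr|\le C\sum_k\beta_k(\varphi)\|\nabla w\|_{L^2(Q_k\cap\Omega_\e)} .
\end{equation}
\end{lemma}

\begin{proof}
We use the correctors and the frame $N'$ of Lemma~\ref{lem:corr}.
For $k\in\Ie$, let $p_k$ be the mean of $\nabla\varphi$ over $Q_k$, and let $\chi_k=\chi_{p_k}[E_k]$, extended periodically. Let $\chi_k=0$ for other $k$.
Take a smooth partition of unity $\zeta(\cdot-k)$, $k\in\Z^3$, with $\zeta=1$ on $Y\setminus N'$, such that $\zeta$ vanishes outside $Y$ and the frames of the neighboring cells. Define
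\[
\mathcal X\varphi(x)=\e\sum_k\zeta(x/\e-k)\,\chi_k(x/\e).
\]
Then \eqref{eq:X} holds. By Lemma~\ref{lem:corr} and Poincar\'e's inequality on $Q_k^*$, every neighbor $k'$ of $k$ satisfies
\begin{equation}\label{eq:jump}
\|\chi_k-\chi_{k'}\|_{W^{1,\infty}(N')}\le C\e^{-3/2}\beta_k(\varphi).
\end{equation}

On the cells with $k\notin\Ie$, both vector fields in \eqref{eq:flux} are bounded in $L^2$ by $C\beta_k(\varphi)$.
For $k\in\Ie$, let
\[
j_k=d^+\one_{Y\setminus E_k}(p_k+\nabla\chi_k)-D(E_k)p_k .
\]
By \eqref{eq:jump} and the definition of $\delta_k$, the field $d^+\one_\e\nabla(\varphi+\mathcal X\varphi)-\mathsf D\nabla\varphi$ differs from $j_k(x/\e)$ by at most $C\beta_k(\varphi)$ in $L^2(Q_k)$.

It remains to estimate $\sum_{k\in\Ie}\int_{Q_k}j_k(x/\e)\cdot\nabla Pw$.
The field $j_k$ is periodic, divergence free, and has mean zero. Testing with the coordinate functions shows that its normal component has mean zero on each face of $Y$.
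So the sum equals a sum over faces of $\int(j_k-j_{k'})\cdot\nu\,(Pw-\overline{Pw})$, where $\overline{Pw}$ is the mean over the face and $j_{k'}=0$ if $k'\notin\Ie$.
On a face of $Q_k$ we have $|j_k-j_{k'}|\le C\e^{-3/2}\beta_k(\varphi)$, by \eqref{eq:jump} and Lemma~\ref{lem:corr}. The trace inequality gives $\int|Pw-\overline{Pw}|\le C\e^{3/2}\|\nabla Pw\|_{L^2(Q_k)}$ on that face. Now \eqref{eq:flux} follows from \eqref{eq:ext}.
\end{proof}

To estimate $\eta_\e$, we compare with a limit family $E(t,x)$. Put
\[
e_\e(t)^2=\int_{\Oc}|E_\e(t,x)\sd E(t,x)|^2dx .
\]
The triangle inequality, averaged over $x\in Q_k$, gives
\begin{equation}\label{eq:neigh}
\sum_{k\text{ interior}}\e^3\sum_{k'}|E_{\e,k}\sd E_{\e,k'}|^2\le Ce_\e(t)^2+C\sup_{|z|\le2\e}\int_{\Omega\cap(\Omega-z)}|E(t,x)\sd E(t,x+z)|^2dx .
\end{equation}
We also record a consequence of the trace and Poincar\'e inequalities in each cell:
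\begin{equation}\label{eq:trace}
\int_{\Oc}\|g_\e(t,x,\cdot)-u(t,x)\|^2_{L^2(\partial E_\e(t,x))}dx\le C\e^2\|\nabla u_\e\|_2^2+C\|Pu_\e-u\|_2^2 .
\end{equation}

\subsection{Convergence of uniformly regular solutions}

\begin{proposition}\label{pro:conv}
Assume {\rm(H)} and condition {\rm(a)} of Theorem~\ref{thm:hom} with constant $K$. Then \eqref{P0} has a $K$-regular solution on $[0,T]$, and the convergence statements of that theorem hold.
Moreover, if $\e_n\to0$ and $(\e_nk_n,\xi_{\e_n,k_n})\to(x,\xi')$, then the cell solutions $(E_{\e_n,k_n},u^-_{\e_n,k_n})$ converge to a $K$-regular solution of \eqref{Pc} with inputs $(\xi',u(\cdot,x))$.
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.}
Apply Lemma~\ref{lem:split} with $v_0=u_{\e,0}$. The functions $Pv_\e$ are bounded in $L^\infty$ and in $L^2(0,T;H^1(\Omega))$.
By \eqref{eq:mass}, they are $O(\e)$-close in $L^2$ to $\bar v_\e$, and $\sqrt t\,\partial_t\bar v_\e$ is bounded in $L^2$.
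The Kolmogorov--Riesz theorem shows that every sequence $\e\to0$ has a subsequence along which $Pv_\e$ and $Pu_\e$ converge to some $u$, strongly in $L^2$ and weakly in $L^2(H^1)$.

By \eqref{eq:trace} and (H), along a further subsequence the inputs of the cell containing $x$ converge to $(\xi(x),u(\cdot,x))$ for almost every $x$.
By Lemma~\ref{lem:closed}, the cell solutions converge to a $K$-regular solution $(E,u^-)(\cdot,x)$.

\emph{Step 2: The macroscopic equation.}
Let $D_\e=D(E_\e)$ on $\Oc$ and $D_\e=0$ on $B_\e$. Then $\theta_\e\to\theta$ and $D_\e\to D$ boundedly and almost everywhere.
Take $\mathsf D=D_\e(t)$ in Lemma~\ref{lem:flux}. By \eqref{eq:neigh} and the continuity of translations, $\eta_\e(t)\to0$ boundedly.
For $\varphi\in C_c^\infty((0,T)\times\R^3)$, test \eqref{eq:ell} with $\varphi+\mathcal X\varphi$. By \eqref{eq:beta}--\eqref{eq:flux} and \eqref{eq:mass},
\[
\iint D_\e\nabla\varphi\cdot\nabla Pv_\e=\iint(\Pi G_\e)\varphi+o(1)=\iint\bigl(\Pi(\one_\e f_\e)\varphi+\theta_\e\bar v_\e\partial_t\varphi\bigr)+o(1).
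\]
Since $\Pi(\one_\e f_\e)=\theta_\e f_\e+O(\e)\rightharpoonup\theta f$, the limit is the macroscopic equation with its conormal condition.
For smooth $\varphi=\varphi(x)$, the weak form \eqref{eq:weak} gives
\[
\Bigl|\int_{\Omega_\e(t)}u_\e(t)\varphi-\int_{\Omega_\e(0)}u_{\e,0}\varphi\Bigr|\le C_\varphi\sqrt t ,
\]
and the initial condition follows from (H).
So the limit is a $K$-regular solution of \eqref{P0}. By Proposition~\ref{pro:unique}, the whole family converges.

\emph{Step 3: Uniform convergence in space.}
Fix $\eta\in(0,1)$. By \eqref{eq:uholder} and mollification, for almost every $t$ there is $\phi_t\in C^1(\overline\Omega)$ with $\|\phi_t-u(t)\|_\infty\le\eta$.
Let $z=\pm(v_\e(t)-\phi_t)$ and $A_l=\{z>l\}\subset\Omega_\e(t)$. Test \eqref{eq:ell} with $(z-l)_+$ for $l\ge0$. Since $z$ is bounded,
\[
\|(z-l)_+\|_{H^1}^2\le C\|G_\e\|_2\|(z-l)_+\|_6|A_l|^{1/3}+C(1+\|\nabla\phi_t\|_\infty^2)|A_l| .
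\]
With $R=1+\|G_\e(t)\|_2+\|\nabla\phi_t\|_\infty$, the Sobolev inequality gives $(l'-l)|A_{l'}|^{1/6}\le CR|A_l|^{1/3}$ for $l'>l$.
Apply (L6) from the level $2\eta$, where $|A_{2\eta}|\le\eta^{-2}\|v_\e-u\|_2^2$:
\[
\|v_\e(t)-u(t)\|_\infty\le3\eta+CR\,\bigl(\|v_\e(t)-u(t)\|_2/\eta\bigr)^{1/3}.
\]
The last term tends to zero in measure on $(0,T)$, by Step~1 and Lemma~\ref{lem:split}(iii).
Since $|r_\e|\le C\e$, all functions are bounded, and $\eta$ is arbitrary, we obtain \eqref{eq:conv}.

Finally, let $\e_nk_n\to x$. By \eqref{eq:conv} and the continuity of $u(t,\cdot)$, the traces $g_{\e_n,k_n}$ converge to $u(\cdot,x)$ in the sense of Lemma~\ref{lem:closed}. That lemma gives the last assertion.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hom} and \ref{thm:wp}}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Proposition~\ref{pro:conv} shows that (a) implies (b) and the convergence. Proposition~\ref{pro:cont} gives (a) for small $T$.

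Assume (b) with $K\ge K_0$, and put $K_1=(1+2\sigma+2\lambda)(K+1)$.

\emph{Claim.} If (a) holds on $[0,t_1]\subset[0,T]$, with any constant, then for all small $\e$ the solution of \eqref{Pe} is $K_1$-regular on $[0,t_1]$.

By Propositions~\ref{pro:unique} and \ref{pro:conv}, the solutions converge on $[0,t_1]$ to the solution given in (b).
Fix a small $\tau>0$. By \eqref{eq:conv}, for small $\e$ every $t\le t_1$ is preceded within time $\tau$ by some $t_0\ge0$ with $\|u_\e(t_0)\|_\infty\le K+\tau$. Near the initial time we take $t_0=0$.
If $\tau$ is small enough, Lemma~\ref{lem:sup} gives $|u_\e|\le K+1$ on $[0,t_1]$.

Suppose that, along a sequence $\e_n\to0$, some cell $k_n$ violates $E_{\e_n,k_n}(t)\in\mathcal G_{K+1}$ or $|u^-_{\e_n,k_n}|\le K+1$.
Along a subsequence, $(\e_nk_n,\xi_{\e_n,k_n})\to(x,\xi')\in\mathcal C$.
By Proposition~\ref{pro:conv} and uniqueness for the cell problem, these cells converge to the $K$-regular solution in (b).
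A diffeomorphism that is $C^2$-close to the identity changes the radius of the touching balls by a factor close to one \cite[Theorem~4.19]{Fed}. This is a contradiction.
The membrane law now gives $|V|\le2(\sigma+\lambda)(K+1)$, which proves the claim.

Starting from $t=0$, apply Proposition~\ref{pro:cont} and the claim alternately. Each step has the same length $\tau(K_1)$, so after finitely many steps we obtain (a) on $[0,T]$, with the constant $K_1$.

Now assume (U), and let \eqref{P0} have a $K$-regular solution on $[0,T]$.
Every $(x,\xi')\in\mathcal C$ is a limit of pairs $(x_n,\xi(x_n))$ for which the cell at $x_n$ is $K$-regular.
By Lemma~\ref{lem:limreg}, $u(\cdot,x_n)\to u(\cdot,x)$ in $L^2(0,T)$. So Lemma~\ref{lem:closed} gives (b), with the same $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp} for the limit problem]
Uniqueness is Proposition~\ref{pro:unique}.
Given limit data, put $u_{\e,0}=\Pi u_0$, $f_\e=f$, and $\xi_{\e,k}=\xi(x_k)$. Here $x_k\in Q_k$ is chosen so that $(x_k,\xi(x_k))\in\operatorname{gr}\xi$ and
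\[
\int_{Q_k}\|\xi(x)-\xi(x_k)\|_{\mathbb L}\,dx\le\e^{-3}\int_{Q_k}\int_{Q_k}\|\xi(x)-\xi(x')\|_{\mathbb L}\,dx\,dx' .
\]
The sum of the right-hand sides tends to zero, by the density of continuous maps in $L^1(\Omega;\mathbb L)$.
So these data satisfy (A), (H), and (U), and they are nonnegative if the limit data are.
Propositions~\ref{pro:cont} and \ref{pro:conv} give $T_0\ge\min\{\tau(K_0),T^*\}$.

Suppose that the limit solution is $K$-regular on $[0,T]$ for all $T<T_0$, with one $K\ge K_0$. Choose $T>T_0-\tau(K_1)$.
By the preceding proof, the microscopic solutions are $K_1$-regular on $[0,T]$ for small $\e$.
By Propositions~\ref{pro:cont} and \ref{pro:conv}, the limit solution is regular up to $\min\{T+\tau(K_1),T^*\}$. By the definition of $T_0$, this time is $T^*$.

Finally, let the data be nonnegative, and suppose only that the limit inclusions stay in $\GK$ for $t<T_0$. Fix $T<T_0$.
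The inclusions of the cell solutions in (b) lie in $\GK$, since they are limits of inclusions $E(\cdot,x_n)$. As in the claim, the microscopic inclusions lie in $\mathcal G_{K+1}$ on $[0,T]$ for small $\e$.
By Propositions~\ref{pro:pos} and \ref{pro:conv}, the limit solution is $K'$-regular on $[0,T]$, with $K'$ independent of $T$. So it is regular on $[0,T^*]$.
\end{proof}

\section{Error estimates}

In this section the hypotheses of Theorem~\ref{thm:rate} hold, and constants also depend on $\|u_0\|_{H^1}$ and on the Lipschitz constant of $\xi$.
We may assume that $\e$ is small. We apply Lemma~\ref{lem:split} with $v_0=u_0$, so that
\begin{equation}\label{eq:Gr}
\int_0^T\|G_\e\|_2^2\le C,\qquad\int_0^T\|r_\e\|_{H^1}^2\le C(\e+\kappa_\e)^2 .
\end{equation}

\subsection{Regularity of the effective tensor}

\begin{lemma}\label{lem:Dreg}
We have $\sup_t\|D(t)\|_{W^{1,6}(\Omega)}\le C$. Every solution of $-\dive(D(t)\nabla\varphi)=\phi$ with zero conormal derivative satisfies $\|\varphi\|_{H^2}\le C(\|\phi\|_2+\|\varphi\|_2)$. In particular, $u\in L^2(0,T;H^2(\Omega))$.
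\end{lemma}

\begin{proof}
By Proposition~\ref{pro:stab} and Lemma~\ref{lem:corr},
\begin{equation}\label{eq:xreg}
|D(t,x)-D(t,x')|\le C|E(t,x)\sd E(t,x')|\le C|x-x'|+C\|u(\cdot,x)-u(\cdot,x')\|_{L^2(0,T)} .
\end{equation}
Since $u_0\in H^1$, Lemma~\ref{lem:limreg} gives $\partial_tu\in L^2$ and $u\in L^2(0,T;C^\gamma(\overline\Omega))$.
So $D(t)$ is H\"older continuous, uniformly in $t$. The second part of (L5) then gives $\|\varphi\|_{W^{1,6}}\le C(\|\phi\|_2+\|\varphi\|_2)$, and hence $u\in L^2(0,T;W^{1,6})$.
Put $x'=x+z$ in \eqref{eq:xreg} and take $L^6$ norms in $x$. By Minkowski's inequality the right-hand side is at most $C|z|$, so $\|\nabla D(t)\|_6\le C$.

The usual difference quotient proof of $H^2$ regularity in a $C^2$ domain uses $\nabla D$ only through $\||\nabla D||\nabla\varphi|\|_2\le\|\nabla D\|_3\|\nabla\varphi\|_6$. This quantity is already controlled.
\end{proof}

From now on we take $\mathsf D=D(t)$ in Lemma~\ref{lem:flux}. By Lemma~\ref{lem:corr} and Morrey's inequality,
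\[
\e^{3/2}\|D-D(E_{\e,k})\|_{L^\infty(Q_k)}\le C\bigl\||E_\e\sd E|\bigr\|_{L^2(Q_k)}+C\e^2\|\nabla D\|_{L^6(Q_k)} .
\]
Summing the squares over the $O(\e^{-3})$ cells, and using \eqref{eq:neigh} and \eqref{eq:xreg}, we obtain
\begin{equation}\label{eq:eta}
\eta_\e(t)\le C(\e+e_\e(t)).
\end{equation}

\subsection{The elliptic residual}

\begin{lemma}\label{lem:res}
For almost every $t$ and all $\varphi\in H^2(\Omega)$,
\[
\Bigl|\int_\Omega D\nabla Pv_\e\cdot\nabla\varphi-\int_\Omega(\Pi G_\e)\varphi\Bigr|\le C(\e+e_\e(t))\|G_\e\|_2\|\varphi\|_{H^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, $G_\e$ has mean zero. Let $\tilde v$ solve $-\dive(D\nabla\tilde v)=G_\e$ in $\Omega$, with zero conormal derivative and mean zero. Then $\|\tilde v\|_{H^2}\le C\|G_\e\|_2$.
Put $z=v_\e-\tilde v-\mathcal X\tilde v$ on $\Omega_\e(t)$. Since $G_\e$ vanishes on the inclusions,
\[
d^+\int_{\Omega_\e(t)}\nabla v_\e\cdot\nabla z=\int_\Omega G_\e Pz=\int_\Omega D\nabla\tilde v\cdot\nabla Pz .
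\]
So \eqref{eq:flux}, applied to $(\tilde v,z)$, and \eqref{eq:beta} give $\|\nabla z\|_2\le C\eta_\e^{1/2}\|G_\e\|_2$. By \eqref{eq:X},
\[
\|\nabla v_\e\|_{L^2(Q_k\cap\Omega_\e)}\le\|\nabla z\|_{L^2(Q_k\cap\Omega_\e)}+C\|\nabla\tilde v\|_{L^2(Q_k^*)} .
\]
Now apply \eqref{eq:flux} to $(\varphi,v_\e)$, and use \eqref{eq:ell} and both parts of \eqref{eq:beta}:
\[
\Bigl|\int G_\e(\varphi+\mathcal X\varphi)-\int_\Omega D\nabla\varphi\cdot\nabla Pv_\e\Bigr|\le C\bigl(\eta_\e^{1/2}\|\nabla z\|_2+\eta_\e\|\tilde v\|_{H^2}\bigr)\|\varphi\|_{H^2}\le C\eta_\e\|G_\e\|_2\|\varphi\|_{H^2}.
\]
Finally, $\int(\Pi G_\e)\varphi=\int G_\e\Pi\varphi$ and $\|\mathcal X\varphi\|_2+\|\varphi-\Pi\varphi\|_2\le C\e\|\varphi\|_{H^2}$. The lemma follows from \eqref{eq:eta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\emph{Step 1: The dual problem.}
Let $w=Pv_\e-u$. Fix $t_1\le T$; double integrals are taken over $(0,t_1)\times\Omega$. Put $\mathcal E(t_1)^2=\iint w^2$.
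Let $\varphi$ solve
\[
-\theta_\e\partial_t\varphi-\dive(D\nabla\varphi)=w,\qquad D\nabla\varphi\cdot\nu=0,\qquad\varphi(t_1)=0 .
\]
By (L4) and Lemma~\ref{lem:Dreg},
\begin{equation}\label{eq:dual}
\|\partial_t\varphi\|_{L^2(L^2)}+\|\varphi\|_{L^\infty(H^1)}+\|\varphi\|_{L^2(H^2)}\le C\mathcal E(t_1).
\end{equation}
Let $\omega=(1-\theta)\one_{B_\e}$ and $Z=\theta_\e\bar v_\e-\theta u-\omega u$.
Test the dual equation with $w$. Then use Lemma~\ref{lem:res}, \eqref{eq:mass}, and the equation for $u$, and integrate the term $\partial_tZ$ by parts:
\begin{equation}\label{eq:repr}
\mathcal E(t_1)^2=\iint(Z-\theta_\e w)\partial_t\varphi+\int_\Omega Z(0)\varphi(0)+\iint\bigl(\Pi(\one_\e f_\e)-\theta f\bigr)\varphi-\iint\partial_t(\omega u)\varphi+R,
\end{equation}
where $|R|\le C\int_0^{t_1}(\e+e_\e)\|G_\e\|_2\|\varphi\|_{H^2}\,dt$.

We have $Z-\theta_\e w=\theta_\e(\bar v_\e-Pv_\e)+\one_{\Oc}(\theta_\e-\theta)u$. The $L^2(\Omega)$ norm of this function is at most $C\e\|\nabla v_\e\|_2+Ce_\e(t)$.
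Next, $Z(0)=\one_{\Oc}(\Pi(\one_\e u_0)-|Y^+|u_0)$ has norm at most $C\e\|\nabla u_0\|_2$.
For the source we use
\[
|\Pi(\one_\e f_\e)-\theta f|\le\Pi|f_\e-f|+C\e+C\one_{\Oc}|\theta_\e-\theta|+C\one_{B_\e}
\]
and $\int_{B_\e}|\varphi|\le C\e\|\varphi\|_{H^1}$. The latter bound also controls $\iint(\partial_t\omega)u\varphi$.

\emph{Step 2: The boundary strip.}
It remains to estimate $\iint\omega\,\partial_tu\,\varphi$.
Use normal coordinates $x=p-s\nu(p)$ in a fixed collar of $\partial\Omega$, with Jacobian $\jmath(p,s)$, and a cutoff $\zeta(s)$ in this collar that equals $1$ on $B_\e$.
The primitive $\int_0^s\omega\jmath\,ds'$ and its time derivative are $O(\e)$, because $\omega$ vanishes for $s>\sqrt3\,\e$.
Writing $\omega\psi=\omega\zeta\psi$ and integrating by parts in $s$, we obtain
\[
\int_\Omega\omega\psi=\int_\Omega(\Xi_0\psi+\Xi\cdot\nabla\psi)\quad(\psi\in W^{1,1}(\Omega)),\qquad|\Xi_0|+|\Xi|+|\partial_t\Xi|\le C\e .
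\]
Take $\psi=\partial_tu\,\varphi$, and integrate the term containing $\partial_t\nabla u$ by parts in time:
\[
\iint\omega\,\partial_tu\,\varphi=\iint\partial_tu\,(\Xi_0\varphi+\Xi\cdot\nabla\varphi)-\iint\partial_t(\varphi\,\Xi)\cdot\nabla u-\int_\Omega\varphi(0)\,\Xi(0)\cdot\nabla u_0 .
\]
This identity is justified by mollifying $u$ in time, since $u\in H^1(L^2)\cap C([0,T];H^1)$. By \eqref{eq:dual}, its right-hand side is at most $C\e\,\mathcal E(t_1)$.

\emph{Step 3: Closing the estimate.}
Inserting these bounds and \eqref{eq:Gr} into \eqref{eq:repr} gives
\[
\mathcal E(t_1)^2\le C(\e+\kappa_\e)^2+C\int_0^{t_1}(1+\|G_\e(t)\|_2^2)\,e_\e(t)^2\,dt .
\]
On the other hand, apply Proposition~\ref{pro:stab} to the microscopic cell containing $x$ and the limit cell at $x$, and integrate over $\Oc$. By \eqref{eq:trace} and \eqref{eq:Gr},
\[
e_\e(t)^2+\int_0^t\!\!\int_{\Oc}\|u_\e^--u^-\|^2_{L^2(E_\e\cap E)}\le C(\e+\kappa_\e)^2+C\mathcal E(t)^2 .
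\]
The weight $1+\|G_\e\|_2^2$ has a bounded integral, so Gronwall's lemma gives $\mathcal E(T)\le C(\e+\kappa_\e)$. Together with \eqref{eq:Gr}, this proves \eqref{eq:rate}.

\emph{Step 4: The lower bound.}
Fix $t$ and $k\in\Ie$. Let $p_k$ be the mean of $\nabla u(t)$ over $Q_k$, and write $E_k=E_{\e,k}(t)$.
Choose $\zeta\in C_c^\infty(Y)$ with $\zeta=1$ outside the frame $N'$, and put $\psi=\zeta\,(p_k\cdot y+\chi_{p_k}[E_k])$.
Then $\partial_n\psi=0$ on $\partial E_k$, $|\psi|+|\Delta\psi|\le C|p_k|$, and $\int_{Y\setminus E_k}\Delta\psi=0$.
Write $\zeta=1-(1-\zeta)$ and use the periodicity of the corrector. With Lemma~\ref{lem:corr},
\[
\int_{Y\setminus E_k}p_k\cdot\nabla\psi=\frac{D(E_k)p_k\cdot p_k}{d^+}-|p_k|^2\le-|E_k|\,|p_k|^2\le-c|p_k|^2 .
\]
Let $z(y)=v_\e(t,\e(k+y))-\e p_k\cdot y$. Test \eqref{eq:ell} with $\psi(x/\e-k)$, and use $\int\nabla z\cdot\nabla\psi=-\int(z-c_0)\Delta\psi$ for any constant $c_0$. This gives
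\[
\e|p_k|\le C\inf_{c_0}\|z-c_0\|_{L^2(Y\setminus E_k)}+C\e^2\|G_\e(t,\e(k+\cdot))\|_{L^2(Y)} .
\]
Now write $v_\e=(u_\e-u)-r_\e+u$. Apply Poincar\'e's inequality to $r_\e$, and twice to $u-p_k\cdot x$. Summing over the cells,
\[
\sum_{k\in\Ie}\e^3|p_k|^2\le C\e^{-2}\|u_\e-u\|^2_{L^2(\Omega_\e(t))}+C\|\nabla r_\e\|_2^2+C\e^2\bigl(\|\nabla^2u\|_2^2+\|G_\e\|_2^2\bigr).
\]
Integrate in time. The left-hand side tends to $\int_0^T\|\nabla u\|_2^2$, and the last two terms tend to zero by \eqref{eq:Gr} and Lemma~\ref{lem:Dreg}. This proves \eqref{eq:lower}.\qed

\appendix
\section{Auxiliary results}\label{app}

\subsection{Linear equations}

All coefficient matrices below are real, symmetric, bounded, and uniformly elliptic. Constants depend only on the domain and on the bounds mentioned.

\begin{enumerate}[label=\textbf{(L\arabic*)},leftmargin=3em]
\item Let $q$ be a bounded energy solution of $\partial_tq-\dive(\mathsf K\nabla q+\Xi)=F$ in $(0,T)\times U$, with $\Xi,F$ bounded and $q(0)$ Lipschitz. Let the total flux vanish on a smooth open part of $\partial U$. Then $q$ is H\"older continuous on $[0,T]\times U'$ for each compact $U'\subset\overline U$ that avoids the rest of $\partial U$, with bounds independent of $T$. This is \cite[Theorem~III.10.1]{LSU}, applied on cylinders of fixed size after flattening and even reflection.

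\item If moreover $U$ is smooth, the flux vanishes on all of $\partial U$, and $\mathsf K$ is Lipschitz in space uniformly in time, then $\|\nabla q\|_{L^6((0,T)\times U)}\le C_T$. This is \cite[Theorem~2.2]{DZ} applied to $q-q(0)$; see also \cite[Lemma~4.3]{Eden}.

\item On a closed smooth surface, let $\mathcal A$ be continuous and Lipschitz in space, uniformly in time. Let $F\in L^\infty(0,T;C^\alpha)$ and $h_0\in C^{2+\alpha}$. Then $\partial_th-\mathcal A:\nabla^2h=F$, $h(0)=h_0$, has a unique solution in $H^1(L^2)\cap L^2(H^2)$, and
\[
\|h\|_{L^\infty(C^{2+\alpha})}+\|\partial_th\|_{L^\infty(C^\alpha)}\le C\bigl(\|h_0\|_{C^{2+\alpha}}+\|F\|_{L^\infty(C^\alpha)}\bigr),
\]
uniformly for $T\le T^*$. This follows from \cite{Lor,KP} by a partition of unity.

\item Let $U$ be Lipschitz and $F\in L^2$. Let $m\ge c>0$ and the matrix $\mathsf a$ be bounded together with their time derivatives, and let $m_0$ be bounded. For $v_0\in H^1(U)$, the conormal problem $m\partial_tv+m_0v-\dive(\mathsf a\nabla v)=F$, $v(0)=v_0$, has a unique solution in $H^1(L^2)\cap C([0,T];H^1)$, with norm at most $C(\|v_0\|_{H^1}+\|F\|_{L^2})$ \cite[Section~4]{ADLO}. It satisfies
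\[
\frac d{dt}\int\mathsf a\nabla v\cdot\nabla v=\int\partial_t\mathsf a\,\nabla v\cdot\nabla v-2\int\dive(\mathsf a\nabla v)\,\partial_tv .
\]
To see this, take difference quotients in time and use $\mathsf a'p'\cdot p'-\mathsf ap\cdot p=(\mathsf a'p'+\mathsf ap)\cdot(p'-p)+(\mathsf a'-\mathsf a)p'\cdot p$.
Multiplying the identity by $t$ and approximating $v_0$, we get for $v_0\in L^2$ a solution in $C([0,T];L^2)\cap L^2(H^1)$ with $\sqrt t\,\partial_tv\in L^2$.
For $m_0=\partial_tm$, it is the only weak solution in $L^2(H^1)$ of $\partial_t(mv)-\dive(\mathsf a\nabla v)=F$. This follows by testing with solutions of the backward problem.

\item Let $\varphi\in H^1(\Omega)$ solve the conormal problem $-\dive(\mathsf a\nabla\varphi)=\phi$ in a bounded Lipschitz domain in $\R^3$. Then $\|\varphi\|_{C^\gamma(\overline\Omega)}\le C(\|\phi\|_2+\|\varphi\|_2)$ for some $\gamma>0$ \cite[Section~3]{Nit}. If $\partial\Omega$ is $C^1$ and $\mathsf a$ is uniformly continuous, the same bound holds for $\|\varphi\|_{W^{1,6}}$ \cite{DK}.

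\item Let $\mu\ge0$ be nonincreasing, and suppose that $(l'-l)\mu(l')^{\alpha_1}\le R\mu(l)^{\alpha_2}$ for $l'>l\ge l_0$, where $\alpha_2>\alpha_1>0$. Then $\mu(l)=0$ for $l>l_0+CR\mu(l_0)^{\alpha_2-\alpha_1}$ \cite[Lemme~4.1]{St}.
\end{enumerate}

\subsection{Extension and cell correctors}

By Lemma~\ref{lem:atlas}, the sets of $\GK$ that occur in $K$-motions are uniformly $C^{1,1}$-diffeomorphic to finitely many smooth domains. Their extension, trace, Poincar\'e, and elliptic regularity constants are therefore uniform, and we only consider such sets.
The harmonic extension minimizes the Dirichlet integral and obeys the maximum principle. Hence
\begin{equation}\label{eq:ext}
\|\nabla Pw\|_{L^2(Q_k\cap\Omega)}\le C\|\nabla w\|_{L^2(Q_k\cap\Omega_\e)},\qquad\|Pw\|_{H^1(\Omega)}\le C\|w\|_{H^1(\Omega_\e)},\qquad\|Pw\|_\infty\le\|w\|_\infty .
\end{equation}
In particular, the Sobolev inequality holds on $\Omega_\e(t)$ with a uniform constant.

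Let $N$ and $N'$ be the sets of points of $Y$ within distance $1/(2K)$ and $1/(4K)$ of $\partial Y$, respectively. Let $\chi_p[E]$ be the minimizer in \eqref{eq:D} with mean zero on $N$.

\begin{lemma}\label{lem:corr}
For $E,E'\in\GK$ and $|p|=1$, we have $\|\chi_p[E]\|_{W^{1,\infty}}\le C$, $c\le D(E)p\cdot p\le d^+(1-|E|)$, and
\[
|D(E)-D(E')|+\|\chi_p[E]-\chi_p[E']\|_{W^{1,\infty}(N')}\le C|E\sd E'| .
\]
\end{lemma}

\begin{proof}
The Lipschitz bound follows from $W^{2,q}$ estimates for the Neumann problem in $C^{1,1}$ domains.
The upper bound for $D$ follows by inserting $\chi=0$ in \eqref{eq:D}.
For each $i$, the frame $N$ contains a bundle of segments parallel to the $i$th axis that join opposite faces. The derivative $\partial_i\chi$ has mean zero along them, which gives the lower bound.

Write $\chi$ and $\chi'$ for the two correctors, and extend $\chi'$ into $E'$ as a Lipschitz function.
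Using $\chi'$ as a competitor for $E$ gives $D(E)p\cdot p\le D(E')p\cdot p+C|E\sd E'|$. The reverse inequality follows by symmetry.

Let $X=\|\nabla(\chi-\chi')\|_{L^2(N)}$, and let $\psi$ be a periodic solution of
\[
\int_{Y\setminus E}\nabla\psi\cdot\nabla\phi=\int_N\nabla(\chi-\chi')\cdot\nabla\phi\qquad\text{for all periodic }\phi\in H^1(Y\setminus\overline E).
\]
Then $\|\nabla\psi\|_2\le X$. Outside $N$, the function $\psi$ is harmonic and has zero normal derivative on $\partial E$. So it has an extension into $E$ with $|\nabla\psi|\le CX$ on $E\cup E'$.
Take $\phi=\chi-\chi'$ and use the equations of both correctors:
\[
X^2=-\int_{Y\setminus E}\nabla\psi\cdot(p+\nabla\chi')=\int_Y(\one_E-\one_{E'})\,\nabla\psi\cdot(p+\nabla\chi')\le CX|E\sd E'| .
\]
The difference $\chi-\chi'$ is harmonic on $N$, viewed as a connected subset of the torus. Poincar\'e's inequality and interior estimates finish the proof.
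\end{proof}

\end{document}
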